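\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\w}{\wedge}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\Nil}{\textsl{Nil}^{\,3}}
\newcommand{\grad}{\textsl{grad}\,}
\begin{document}

\title{Closed $5$-frames and Lagrangian planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Chiossi and Nagy's classification
of Riemannian $4$-manifolds with a closed $5$-frame. The five forms
single out a coframe whose structure equations depend only on the Lee
form of the sixth. Two commutators along Lagrangian planes show that the
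Lee form is closed, and the equations then integrate at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Closed two-forms with prescribed wedge products are a classical source
of rigidity in dimension four. Systems of two or three such forms appear
in \cite{Salamon, Geiges, BK}, while a full system of six exists only on
flat manifolds. Chiossi and Nagy \cite{CN} settled the case of five.

A \emph{closed $5$-frame} on a Riemannian manifold $(M^4,g)$ consists of
symplectic forms $\om_1,\ldots,\om_5$ with
\begin{equation}\label{eq:frame}
g(\om_i,\om_j)=\delta_{ij},\qquad
\om_i\w\om_j=\pm\delta_{ij}\,\om_5\w\om_5 .
\end{equation}
We order the forms and orient $M$ so that $\om_1,\om_2,\om_3$ are
anti-selfdual and $\om_4,\om_5$ selfdual (see section \ref{sec:coframes}).
The first three then constitute a hyperK\"ahler structure. Manifolds are
assumed connected.

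This note is devoted to a new proof of the following result.

\begin{teo}[{\cite[theorem 1.1]{CN}}]\label{main}
Suppose $(M^4,g)$ is not flat and carries a closed $5$-frame. Then
\begin{itemize}
\item[(i)] $M$ has a nowhere-vanishing Killing vector field that
preserves all five forms, and so is tri-holomorphic;
\item[(ii)] every point has a neighbourhood isometric to an open subset
of $\R^+\times\Nil$ with the metric
\begin{equation}\label{eq:model}
dt^2+(\tfrac32t)^{2/3}(\sigma_1^2+\sigma_2^2)+(\tfrac32t)^{-2/3}\sigma_3^2,
\end{equation}
where the $\sigma_i$ are left-invariant one-forms on the Heisenberg
group with $d\sigma_1=d\sigma_2=0$, $d\sigma_3=\sigma_1\w\sigma_2$;
\item[(iii)] any other closed $5$-frame on $(M,g)$ arises from the given
one by a constant rotation in $O(3)\times U(1)$, up to the sign of $\om_5$.
\end{itemize}
\end{teo}

Formula \eqref{eq:model} is the metric reached in the proof in \cite{CN};
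the coefficients displayed in the statement of the arXiv version are
misprinted, as we explain in section \ref{sec:proof}. The sign in (iii)
is that of the complex structure defined by $\om_4,\om_5$, and is allowed
for in the proof in \cite{CN} too.

That proof, the only earlier one we know of, goes through Hermitian
geometry. It computes the curvature of the canonical connection, obtains
a Killing field from the Riemannian Goldberg-Sachs theorem \cite{AG1} and
Derdzi\'nski's work \cite{De}, and constructs a K\"ahler structure of the
opposite orientation. The metric is then identified by means of the
classification of selfdual Einstein Hermitian surfaces \cite{AG2} and the
Gibbons-Hawking Ansatz \cite{GH}.

We use none of these results. Parts (i) and (ii) will follow from
$d^2=0$ and the Poincar\'e lemma, with no connection or curvature. Let
$\om$ complete the five forms to an orthonormal basis, and pick a coframe
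in which all six have constant coefficients; such a coframe also occurs in
\cite[section 4]{CN}. The hypothesis now says that \emph{every constant
two-form $\beta$ with $\beta\w\om=0$ is closed}. This condition does not
mention $g$, and is invariant under $Sp(4,\R)$. It determines the
structure equations (lemma \ref{structure}) and makes every constant
Lagrangian plane field integrable. A short computation on one such plane
field, valid for all of them, shows that the Lee form of $\om$ is closed
(proposition \ref{closed}).

That computation follows the pattern of the usual proof of the
Goldberg-Sachs theorem, which commutes derivatives along an integrable
field of totally null planes; see Gover, Hill and Nurowski \cite{GHN}.
The gain here comes from working with the Lagrangian planes of $\om$
instead of the null planes of $g$. There are enough of them to detect the
whole differential of the Lee form, and not only its selfdual part.

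\section{Adapted coframes on $4$-manifolds}\label{sec:coframes}

\noindent
Given an orthonormal coframe $e^1,\ldots,e^4$ with dual frame
$e_1,\ldots,e_4$, we write $e^{ij}=e^i\w e^j$, and scale the norm of
two-forms so that $e^{12}+e^{34}$ has length one. Another scaling would
only multiply all the $\om_k$ by one constant.

Each member of a closed $5$-frame is selfdual or anti-selfdual. Indeed,
the ratio $|\beta\w\beta|/|\beta|^2$ on non-zero two-forms is largest
exactly on $\Lambda^+\cup\Lambda^-$. The span of the $\om_k$ meets
$\Lambda^+$ for dimensional reasons, and by \eqref{eq:frame} each $\om_k$
maximises the ratio on that span. As $\Lambda^\pm$ have rank three, the
five forms split as stated in the introduction.

Fix a unit section $\om$ of the oriented bundle $\Lambda^+$ orthogonal to
$\om_4,\om_5$; it is unique up to sign. A tensor will be called
\emph{constant} if its coefficients in the coframe at hand are constant.
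An orthonormal coframe on a connected open set is \emph{adapted} if
$\om=e^{12}+e^{34}$ and the $\om_k$ are constant.

\begin{lema}\label{adapted}
Adapted coframes exist around every point. In any of them, a constant
two-form $\beta$ with $\beta\w\om=0$ is closed.
\end{lema}

\begin{proof}
The map $SO(4)\to SO(\Lambda^-)\times SO(\Lambda^+)$ is a double
covering. Hence, for suitable signs, the orthonormal frames
$(\pm\om_1,\om_2,\om_3)$ and $(\om_4,\pm\om_5,\om)$ are locally the frames
\begin{equation}\label{eq:standard}
(e^{12}-e^{34},\ e^{13}+e^{24},\ e^{14}-e^{23}),\qquad
(e^{13}-e^{24},\ e^{14}+e^{23},\ e^{12}+e^{34})
\end{equation}
of some orthonormal coframe. The constant forms with $\beta\w\om=0$ make
up a five-dimensional real vector space, of which the $\om_k$ are a basis.
\end{proof}

A constant rotation in $U(2)$ takes adapted coframes to adapted coframes.

We need two algebraic identities. Put $\al_X=X\hook\om$. For any one-form
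$\gamma$ the five-form $\gamma\w\om^2$ is zero. Contracting it with $X$,
and the result with $Y$, gives
\begin{gather}
2\,\gamma\w\al_X\w\om=\gamma(X)\,\om^2, \label{eq:A}\\
\gamma\w\al_X\w\al_Y+\gamma(Y)\,\al_X\w\om-\gamma(X)\,\al_Y\w\om
=\om(X,Y)\,\gamma\w\om. \label{eq:B}
\end{gather}
By \eqref{eq:A} the map $\gamma\mapsto\gamma\w\om$ is an isomorphism
$\Lambda^1\to\Lambda^3$. So there is a unique one-form $\phi$ on $M$,
a quarter of the Lee form, such that
\begin{equation}\label{eq:lee}
d\om=4\,\phi\w\om .
\end{equation}

\begin{ex}\label{ex:model}
On $\R^+\times\Nil$ let $f=(\frac32t)^{1/3}$. The coframe
\begin{equation}\label{eq:coframe}
e^1=f\sigma_1,\qquad e^2=f\sigma_2,\qquad e^3=f^{-1}\sigma_3,\qquad e^4=dt
\end{equation}
is orthonormal for \eqref{eq:model}. The forms $e^{13},e^{14},e^{23},e^{24}$
and $e^{12}-e^{34}=d(f^2\sigma_3)$ are closed, so the first five forms in
\eqref{eq:standard} are a closed $5$-frame. The metric is not flat, since
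the plane of $e_1,e_4$ has sectional curvature $-f''/f=\frac29t^{-2}$.
This is the Gibbons-Hawking metric with linear potential of
\cite[section 2]{CN}.
\end{ex}

\section{The differential of the Lee form}\label{sec:lee}

\noindent
In this section we work in an adapted coframe, and $X,Y,Z$ denote constant
vector fields. The $\al_X$ are then precisely the constant one-forms. We
set $a_X=\phi(X)$.

\begin{lema}\label{structure}
For every constant $X$,
\begin{gather}
d\al_X=\phi\w\al_X-2a_X\,\om, \label{eq:S1}\\
d\phi\w\al_X=2\,(da_X+3a_X\phi)\w\om. \label{eq:S2}
\end{gather}
\end{lema}

\begin{proof}
By \eqref{eq:A} the constant form $\al_X\w\al_Y-\frac12\om(X,Y)\,\om$ has
zero wedge product with $\om$. It is therefore closed, which means
$$
d\al_X\w\al_Y-d\al_Y\w\al_X=2\,\om(X,Y)\,\phi\w\om .
$$
Let $\tau_X=d\al_X-\phi\w\al_X+2a_X\om$. Subtracting twice \eqref{eq:B},
with $\gamma=\phi$, from the last equation leaves
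$\tau_X\w\al_Y=\tau_Y\w\al_X$. Thus $\tau_X\w\al_Y\w\al_Z$ is symmetric
in $X,Y$ and skew in $Y,Z$, so it vanishes, as in the familiar uniqueness
argument for the Levi-Civita connection. The forms $\al_Y\w\al_Z$ span
$\Lambda^2$, whence $\tau_X=0$. This is \eqref{eq:S1}. Its exterior
derivative reads
$$
0=d\phi\w\al_X+2a_X\,\phi\w\om-2\,da_X\w\om-8a_X\,\phi\w\om,
$$
which is \eqref{eq:S2}.
\end{proof}

Everything hinges on the next fact.

\begin{pro}\label{closed}
The form $\phi$ is closed, and $da_X=-3a_X\phi$ for every constant $X$.
\end{pro}

\begin{proof}
Wedging \eqref{eq:S2} with $\al_X$ and using \eqref{eq:A} we find
\begin{equation}\label{eq:riccati}
Xa_X=-3a_X^2 .
\end{equation}
Now take $X,Y$ with $\om(X,Y)=0$, and write $a=a_X$, $b=a_Y$. For any
constant one-form $\al$, equation \eqref{eq:S1} gives
$\al([X,Y])=-d\al(X,Y)=b\,\al(X)-a\,\al(Y)$, that is
\begin{equation}\label{eq:bracket}
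XY-YX=bX-aY .
\end{equation}
In particular $\phi([X,Y])=0$, so the function $q=\frac12d\phi(X,Y)$
satisfies $2q=Xb-Ya$. Together with \eqref{eq:riccati} for $X$, $Y$ and
$X+Y$, this yields
$$
Xa=-3a^2,\qquad Yb=-3b^2,\qquad Xb=q-3ab,\qquad Ya=-q-3ab .
$$
Apply \eqref{eq:bracket} to the function $a$. The two sides are
\begin{align*}
X(-q-3ab)+Y(3a^2)&=-Xq-9aq,\\
-3a^2b+a(q+3ab)&=aq .
\end{align*}
Hence $Xq=-10aq$, and $Yq=-10bq$ by exchanging $X$ and $Y$. Next apply
\eqref{eq:bracket} to $q$. The right side is $b\,Xq-a\,Yq=0$, and the left
side is
$$
-10q\,(Xb-Ya)-10\,(b\,Xq-a\,Yq)=-20q^2 .
$$
Therefore $q=0$.

So $d\phi$ vanishes on every Lagrangian plane of $\om$, and is thus a
multiple of $\om$ at each point. Differentiating \eqref{eq:lee} gives
$d\phi\w\om=0$, so the multiple is zero. The second claim now follows
from \eqref{eq:S2}.
\end{proof}

\section{Proof of theorem \ref{main}}\label{sec:proof}

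\noindent
Write $\phi=du$ locally. Proposition \ref{closed} says that
$\exp(3u)\,\phi$ is a constant one-form. Consequently the zero set of
$\phi$ is open as well as closed. If it were all of $M$, adapted coframes
would be closed by \eqref{eq:S1} and $g$ would be flat. Hence $\phi$ has
no zeroes, and we may define on $M$ the positive functions
$$
t=\frac1{3|\phi|},\qquad f=(\tfrac32t)^{1/3}.
$$
Locally $t$ is a constant multiple of $\exp(3u)$, so $dt=3t\phi=\phi/|\phi|$
is a constant one-form of length one, and $df=f\phi$.

\smallbreak
(ii) After a constant rotation in $U(2)$ we can assume $e^4=dt$. Since
$\al_{e_1},\ldots,\al_{e_4}$ equal $e^2,-e^1,e^4,-e^3$, equation
\eqref{eq:S1} becomes
\begin{equation}\label{eq:final}
de^1=\phi\w e^1,\qquad de^2=\phi\w e^2,\qquad
de^3=\phi\w e^3+\frac2{3t}\,\om,\qquad \phi=\frac{e^4}{3t}.
\end{equation}
The third equation can be rewritten as $de^3=-\phi\w e^3+f^{-3}e^{12}$.
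Thus the forms $\sigma_1=f^{-1}e^1$, $\sigma_2=f^{-1}e^2$, $\sigma_3=fe^3$
satisfy
$$
d\sigma_1=d\sigma_2=0,\qquad d\sigma_3=\sigma_1\w\sigma_2 .
$$
By the Poincar\'e lemma $\sigma_1=dx$, $\sigma_2=dy$, $\sigma_3=dz+x\,dy$
for local functions $x,y,z$. These are the standard left-invariant forms
of $\Nil$. As $dt$ and the $\sigma_i$ are independent, $(t,x,y,z)$ is a
chart, and in it $g=\sum(e^i)^2$ is \eqref{eq:model}.

\smallbreak
(i) Define a nowhere-vanishing vector field $K$ on $M$ by
$K\hook\om=f^{-1}dt$. In each of the above charts $K=f^{-1}e_3=\partial_z$.
So $K$ preserves the coframe \eqref{eq:coframe}, and with it the constant
tensors $g,\om_1,\ldots,\om_5$.

\smallbreak
(iii) Let $\{\tilde\om_k\}$ be a second closed $5$-frame on $(M,g)$, a
priori with either orientation, and mark by a tilde the objects attached
to it. The structure functions in \eqref{eq:final} are fixed multiples of
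$t^{-1}$, and $dt=e^4$. The components of the Riemann tensor $R$ are
therefore fixed multiples of $t^{-2}$, and
$$
C\,t^{-2}=|R|=C\,\tilde t^{\,-2}
$$
for a universal constant $C$. Since $g$ is not flat, $C\neq0$. Hence
$\tilde t=t$, and so $\tilde\phi=\phi$ and $\tilde e^4=e^4$. By
\eqref{eq:model} the Hessian of $t$ is
$$
\tfrac12L_{\partial_t}g=\frac1{3t}\bigl((e^1)^2+(e^2)^2-(e^3)^2\bigr),
$$
and likewise in the second coframe. Comparing negative eigenspaces we get
$\tilde e^3=\varepsilon e^3$ locally, with $\varepsilon=\pm1$. The third
equation in \eqref{eq:final} then gives $\tilde\om=\varepsilon\om$. In
particular the two orientations agree, and
$$
\tilde e^1+i\tilde e^2=\exp(i\psi)\,(e^1+i\varepsilon e^2)
$$
for a local real function $\psi$. Both $\tilde e^1+i\tilde e^2$ and
$e^1+i\varepsilon e^2$ become closed on division by $f$, so
$d\psi\w(e^1+i\varepsilon e^2)=0$. As $d\psi$ is real, it vanishes.

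The two coframes thus differ by a constant matrix, so the functions
$g(\tilde\om_k,\om_l)$ are locally constant, hence constant on $M$.
Finally, $\tilde\om_1,\tilde\om_2,\tilde\om_3$ is an orthonormal frame of
$\Lambda^-$, and $\tilde\om_4,\tilde\om_5$ one of
$\Lambda^+\cap\om^\perp$. The constant matrix $g(\tilde\om_k,\om_l)$
therefore lies in $O(3)\times O(2)$, and in $O(3)\times U(1)$ after
changing the sign of $\om_5$ if necessary. \qed

\medbreak
We end with three comments. First, two side results that \cite{CN} derives
from theorems of Armstrong and of Bielawski are now immediate. If $g$ is
flat then $\phi=0$, because otherwise the argument for (ii) would produce
the non-flat metric of example \ref{ex:model}; adapted coframes are then
closed, and the five forms parallel. If $g$ is not flat it cannot be
complete, because the positive function $t$ decreases at unit rate along
the unit vector field $-\grad t$.

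Secondly, the arXiv version of \cite{CN} prints the coefficients in
\eqref{eq:model} as $(\frac23t)^{3/2}$ and $(\frac23t)^{-2/3}$. That metric
has $\textsl{Ric}(\partial_t,\partial_t)=-\frac5{72}t^{-2}$, so it is not
hyperK\"ahler. The proof given there arrives at the Gibbons-Hawking
potential $U=y$ with $t=\frac23y^{3/2}$. This means $U=(\frac32t)^{2/3}$,
in agreement with \eqref{eq:model}.

Thirdly, the condition on wedge products in \eqref{eq:frame}, by which
\cite{CN} defines $5$-frames, does not follow from orthonormality and
cannot be omitted. Take the product metric $dt^2+\sum\sigma_i^2$ on
$\R\times\Nil$, which is not Ricci-flat. The five orthogonal forms
$\sigma_i\w\sigma_j$ $(i<j)$, $dt\w\sigma_1$, $dt\w\sigma_2$ are closed and
of equal constant length, and a generic orthonormal basis of their real
span consists of symplectic forms.

\begin{thebibliography}{99}

\bibitem{AG1} V.~Apostolov, P.~Gauduchon,
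\emph{The Riemannian Goldberg-Sachs theorem},
Internat. J. Math. \textbf{8} (1997), 421--439.

\bibitem{AG2} V.~Apostolov, P.~Gauduchon,
\emph{Selfdual Einstein Hermitian four-manifolds},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002), 203--243;
arXiv:math/0003162.

\bibitem{BK} G.~Bande, D.~Kotschick,
\emph{The geometry of symplectic pairs},
Trans. Amer. Math. Soc. \textbf{358} (2006), 1643--1655.

\bibitem{CN} S.~G.~Chiossi, P.-A.~Nagy,
\emph{Systems of symplectic forms on four-manifolds},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 717--734;
arXiv:1102.1995.

\bibitem{De} A.~Derdzi\'nski,
\emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four},
Compositio Math. \textbf{49} (1983), 405--433.

\bibitem{Geiges} H.~Geiges,
\emph{Symplectic couples on $4$-manifolds},
Duke Math. J. \textbf{85} (1996), 701--711.

\bibitem{GH} G.~W.~Gibbons, S.~W.~Hawking,
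\emph{Gravitational multi-instantons},
Phys. Lett. B \textbf{78} (1978), 430--432.

\bibitem{GHN} A.~R.~Gover, C.~D.~Hill, P.~Nurowski,
\emph{Sharp version of the Goldberg-Sachs theorem},
Ann. Mat. Pura Appl. \textbf{190} (2011), 295--340; arXiv:0911.3364.

\bibitem{Salamon} S.~Salamon,
\emph{Special structures on four-manifolds},
Riv. Mat. Univ. Parma (4) \textbf{17*} (1991), 109--123.

\end{thebibliography}

\end{document}
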